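\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\BAR}{\operatorname{Bar}}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\vskip 2ex}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Lie $n$-Algebras and the Higher Simplex Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
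Baez and Crans showed that the coherence law of a Lie 2-algebra is
equivalent to a case of the Zamolodchikov tetrahedron equation.  We
extend their theorem to all dimensions.  Using arrangements of lines
in the plane, we write down a sequence of `simplex equations' for
operators on a chain complex, beginning with the Yang--Baxter and
tetrahedron equations.  Any system of higher brackets on a complex
$V$ determines such operators on $k \oplus V$, and we prove that the
equation on $m$ strands holds if and only if the $m$th generalized
Jacobi identity does.  This is true over any commutative ring, and in
its Leibniz form it needs no antisymmetry.  In particular, every Lie
$n$-algebra solves the $(n+1)$-simplex equation.  We then prove that
these equations form a resolution of the positive braid monoids, so
that they are a complete set of coherence laws.  Finally, in
characteristic zero we show that two $L_\infty$-structures give gauge
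equivalent solutions precisely when they are gauge equivalent as
homotopy Leibniz structures.  Thus the solutions coming from skeletal
Lie 2-algebras are classified by third Leibniz cohomology, and the one
coming from $\g_\hbar$ is independent of $\hbar$ up to equivalence.
\end{abstract}

\section{Introduction}

When an algebraic structure is categorified, the coherence laws that
appear often turn out to have a topological meaning.  Lie algebras
give a good example.  Take a vector space with a skew-symmetric
bracket and adjoin a central element $e$.  Then the operator
\[ x \otimes y \; \mapsto \; y \otimes x + e \otimes [x,y] \]
satisfies the Yang--Baxter equation exactly when the Jacobi identity
holds.  Baez and Crans \cite[Section 4.2]{BC} proved that the same
thing happens one level up: the coherence law of a Lie 2-algebra is
equivalent to the Zamolodchikov tetrahedron equation for a similar
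operator.  They took this as evidence for a link between Lie
$n$-algebras and topology in codimension two for every $n$; see also
\cite{Crans}.  Here we prove the analogue of their theorem for every
$n$, and determine how much of the algebra the solution remembers.

Several extensions are already known in low dimensions.  Lebed
\cite{Lebed} showed that the Yang--Baxter equation needs only a
Leibniz algebra with a central element.  Xu and Sheng \cite{XS}
carried this over to Leibniz 2-algebras and the tetrahedron equation.
Elhamdadi and Zappala \cite{EZ} compared the infinitesimal
deformations of a Lie algebra with those of its Yang--Baxter operator.
We know of no earlier result beyond the tetrahedron equation.

One obstacle is to say what the higher equations are.  Their classical
form is governed by the higher Bruhat orders of Manin and Schechtman
\cite{DM,KV,MS}.  We need the categorical form, as in \cite{BC}, in
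which each equation holds only up to a new operator that obeys the
next equation.  Beyond dimension two, strict higher categories are too
rigid for this: Khudaverdyan, Mandal and Poncin \cite{KMP} found that
they capture only some of the 3-term $L_\infty$-algebras.  So we work
with chain complexes, and by a `Lie $n$-algebra' we mean any $n$-term
$L_\infty$-algebra.

In Section \ref{lines} we study the ways in which $m$ lines of fixed
generic slopes can meet in the plane.  These are the faces of a
discriminantal arrangement \cite{MS}.  In Section \ref{equations} we
obtain the simplex equation on $m$ strands as a signed sum over the
one-dimensional faces.  The idea of building a differential from a
polytope whose faces are products of smaller polytopes of the same
kind goes back to Stasheff.  Our use of it is close to the `algebra of
the infrared' \cite{GMW,KKS}.

Section \ref{solutions} contains the main result, Theorem \ref{main}.
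Given brackets $l_2, l_3, \dots$ on a chain complex, we use the
operator above on two strands and the operator
$e \otimes \cdots \otimes e \otimes l_m$ on $m$ strands.  We show that
the failure of the $m$-strand equation is then exactly the failure of
the $m$th generalized Jacobi identity.  The case $m = 4$ gives a short
proof of the theorem of Baez and Crans.

In Section \ref{topology} we show that we have found the right
equations.  They define a resolution of the positive braid monoids
(Theorem \ref{resolution}), and any other resolution of the same shape
differs from it by a change of variables which merely rescales our
operators.  The fact that the tetrahedron equation suffices at the
level of 2-categories is due to Deligne \cite{Deligne} and Gaussent,
Guiraud and Malbos \cite{GGM}.  The number of equations needed in
general can be predicted from the homology of braid monoids
\cite{Squier}.

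In the next two sections we classify our solutions.  Section
\ref{gauge} shows that in characteristic zero, two
$L_\infty$-structures give gauge equivalent solutions if and only if
they become gauge equivalent once antisymmetry is forgotten (Theorem
\ref{faithful}).  The strategy is borrowed from Campos, Petersen,
Robert-Nicoud and Wierstra \cite{CPRW}.  Section \ref{skeletal} turns
this into a classification by Leibniz cohomology, and Section
\ref{conclusions} lists some questions that remain open.

{\bf Note:} We work over a commutative ring $k$, which from Section
\ref{gauge} on is a field of characteristic zero.  Chain complexes may
be unbounded.  They carry their usual tensor product, and the Koszul
sign rule applies to all tensor products of maps and all permutations
of factors.  We write $\partial f = df - (-1)^{\deg f} fd$ and
$[m] = \{1,\dots,m\}$.  Unlike \cite{BC}, we compose maps from right
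to left.

\section{Line Arrangements} \label{lines}

We want slopes that are generic, and such that any $m$ of them look
like the first $m$.  So, let $K = \mathbb Q(a_1,a_2,\dots)$ be a field
of rational functions, ordered so that each $a_i$ exceeds every
element of $\mathbb Q(a_1,\dots,a_{i-1})$.  The sign of a polynomial
is then the sign of its lexicographically leading coefficient, so it
is unchanged by an increasing relabelling of the variables.  All our
geometry is linear and works over $K$ just as over $\mathbb R$.  The
reader may picture the $a_i$ as rapidly increasing real numbers.

Let $S$ be a finite set of at least two positive integers.  A vector
$b \in K^S$ determines lines
\[ x = b_i - a_i t \qquad (i \in S) \]
in the $(t,x)$-plane, where we call $t$ `time'.  Lines $i < j$ cross
at time $t_{ij} = (b_j - b_i)/(a_j - a_i)$, and line $i$ is on the
left before this time.  Translating the plane changes $b$ by a linear
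combination of $\one = (1,\dots,1)$ and $a = (a_i)_{i \in S}$.  We
therefore set
\[ E_S = K^S / \langle \one, a \rangle , \qquad E_m = E_{[m]} . \]
We orient $E_S$ by calling a basis $u_1, \dots, u_{|S|-2}$ positive if
$\det(\one, a, u_1, \dots, u_{|S|-2}) > 0$.

\begin{defn}
The {\bf discriminantal arrangement} in $E_S$ consists of the
hyperplanes $t_{hi} = t_{ij}$ for $h < i < j$ in $S$.  A {\bf face} is
a nonempty subset of $E_S$ obtained by prescribing the sign $-$, $0$
or $+$ of each $t_{ij} - t_{hi}$.  A {\bf ray} is a face of dimension
one.  A {\bf vertex} of $b$ is a set $T \subseteq S$ with $|T| \ge 2$
consisting of all the lines through some point $(t_T, x_T)$.
\end{defn}

Each hyperplane says that three lines are concurrent.  Their common
intersection is the face $\{0\}$, so rays are open half-lines.  Since
$t_{hj}$ is a convex combination of $t_{hi}$ and $t_{ij}$ with
positive coefficients, the face containing $b$ determines the order in
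which each line meets the others.  Hence it determines the vertices.
It also determines, for each vertex $T$, the interval $I(T)$ of
positions, counted from the left, which the lines of $T$ occupy as
they meet.

The next lemma says that different vertices impose independent
conditions.  It is a form of a result of Athanasiadis \cite{Ath}, for
which we give a direct proof.

\begin{lemma} \label{independent}
Let $F$ be a face of $E_m$ with vertices $T_1, \dots, T_q$.  Then
restriction of coordinates gives an isomorphism
\[ E_m / \spn F \; \cong \; E_{T_1} \oplus \cdots \oplus E_{T_q} . \]
In particular, $\sum_i (|T_i| - 2) = m - 2 - \dim F$.
\end{lemma}

\begin{proof}
The kernel of $E_m \to \bigoplus_T E_T$ is the intersection of the
hyperplanes containing $F$, which is $\spn F$.  It remains to prove
surjectivity.  A linear functional vanishing on the image is a family
of scalars $c_{T,i}$, for $T$ a vertex and $i \in T$, such that
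\begin{equation} \label{dependence}
 \sum_{i \in T} c_{T,i} = \sum_{i \in T} a_i c_{T,i} = 0
 \ \mbox{ for all } T, \qquad
 \sum_{T \ni j} c_{T,j} = 0 \ \mbox{ for all } j.
\end{equation}
Choose $b \in K^m$ representing a point of $F$.  For $i \in T$ we have
the equation $x_T + a_i t_T = b_i$ in $K$.  Differentiating with
respect to $a_j$ gives
\[ x_T' + a_i t_T' + \delta_{ij} t_T = b_i' . \]
Multiply by $c_{T,i}$ and sum over $T$ and $i$.  By
(\ref{dependence}), all that remains is
$\sum_{T \ni j} t_T c_{T,j} = 0$.  Thus the family $t_T c_{T,i}$ also
satisfies (\ref{dependence}).  Repeating the argument, we get
$\sum_{T \ni j} t_T^N c_{T,j} = 0$ for all $N \ge 0$.  The vertices on
line $j$ occur at distinct times, so the Vandermonde determinant shows
that every $c_{T,j}$ vanishes.
\end{proof}

\begin{lemma} \label{product}
In this situation, the faces $G$ whose closure contains $F$ correspond
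bijectively to lists $(G_1, \dots, G_q)$, where $G_i$ is a face of
$E_{T_i}$.  The picture of $G$ is obtained from that of $F$ by
replacing each vertex $T_i$ with a small copy of the picture of $G_i$.
\end{lemma}

\begin{proof}
These are the faces that meet every neighborhood of a point of $F$.
Near such a point only the hyperplanes containing $F$ matter, and
these are pulled back from the spaces $E_{T_i}$.  By Lemma
\ref{independent} they form the product of the arrangements in these
spaces.
\end{proof}

\section{The Simplex Equations} \label{equations}

We now read a line arrangement as a string diagram, with an operator
of degree $|T| - 2$ at each vertex $T$.

\begin{defn}
The {\bf simplex algebra} $\cS_m$ is the graded $k$-algebra with one
generator $r_I$ of degree $|I| - 2$ for each interval $I \subseteq
[m]$ with $|I| \ge 2$, and relations
\[ r_I r_J = (-1)^{|I||J|} r_J r_I \qquad \mbox{when } I \cap J =
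\emptyset . \]
We write $\sigma_i$ for $r_{\{i,i+1\}}$.  Given $z \in \cS_{|I|}$, we
write $z_I \in \cS_m$ for the result of shifting $z$ into the interval
$I$.
\end{defn}

Words related by interchanging adjacent generators with disjoint
intervals agree up to sign, and choosing one word from each class
gives a basis.

Let $F$ be a face of $E_m$ and $o$ an orientation of $E_m/\spn F$.  (An
orientation of the zero space is a sign.)  Choose $b \in F$, list its
vertices $T_1, \dots, T_q$ from latest to earliest, and set
\[ [F,o] = \pm \, r_{I(T_1)} \cdots r_{I(T_q)} , \]
with the plus sign just when $o$ is the orientation of
$E_{T_1} \oplus \cdots \oplus E_{T_q}$.  This does not depend on our
choices.  Indeed, if two vertices occur in opposite orders in lists
for $b$ and $b'$, they are simultaneous at some point of the segment
from $b$ to $b'$, so their intervals are disjoint.  The two lists
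therefore differ by interchanges of adjacent vertices with disjoint
intervals.  Each interchange multiplies the word and the orientation
by the same sign.

For a ray $F$, let $o_F$ be the orientation such that a vector in $F$
followed by $o_F$ gives the orientation of $E_m$.  Define
\[ Q_m = \sum_{{\rm rays}\ F} [F, o_F] \; \in \; \cS_m . \]
By Lemma \ref{independent} this has degree $m - 3$.  It involves only
the generators $r_I$ with $|I| < m$, and $Q_2 = 0$.

\begin{proposition} \label{dsquared}
The derivation $d$ of $\cS_m$ given by $d r_I = -(Q_{|I|})_I$
satisfies $d^2 = 0$.
\end{proposition}

\begin{proof}
The derivation respects the relations because $d r_I$ involves only
subintervals of $I$.  Consider the module spanned by the pairs
$(F,o)$, with $(F,-o) = -(F,o)$, and put
\[ \delta(F,o) = \sum_G (G,o') . \]
Here $G$ runs over the faces of dimension $\dim F + 1$ whose closure
contains $F$, and a vector in $G$ followed by $o'$ gives $o$.  This is
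the cellular chain complex of the zonotope dual to the arrangement, so
$\delta^2 = 0$.

By Lemma \ref{product}, the faces whose closure contains $F$ span the
tensor product of the corresponding complexes for $E_{T_1}, \dots,
E_{T_q}$, and $[G, o_1 \oplus \cdots \oplus o_q]$ is the product of
the elements $[G_i,o_i]_{I(T_i)}$.  By our choice of $K$, relabelling
identifies the faces of $E_T$, along with their words and signs, with
those of $E_{|T|}$.  Hence $d[F,o] = -[\delta(F,o)]$.  Taking
$F = \{0\}$ we get $d^2 r_{[m]} = 0$, and the same follows for every
generator by shifting.
\end{proof}

\begin{defn}
Let $W$ be a chain complex and $R = (R_m)_{m \ge 2}$ a family of maps
$R_m \colon W^{\otimes m} \to W^{\otimes m}$ of degree $m-2$.  For
$z \in \cS_m$, let $z(R) \in \End(W^{\otimes m})$ be obtained by
letting $r_I$ act as $R_{|I|}$ on the factors in $I$.  The {\bf
simplex equation on $m$ strands}, or {\bf $(m-1)$-simplex equation},
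says that
\[ \cE_m(R) := \partial R_m + Q_m(R) = 0 . \]
We call $R$ a {\bf solution} if this holds for all $m \ge 2$.
\end{defn}

Thus a solution makes each $W^{\otimes m}$ into a differential graded
(dg) module over $\cS_m$.  More generally, if the equations on fewer
than $m$ strands hold, then
\begin{equation} \label{partial}
 \partial(z(R)) = (dz)(R) \quad
 \mbox{for all $z \in \cS_m$ not involving $r_{[m]}$.}
\end{equation}
In that case $Q_m(R)$ is a cycle, and the next equation asks for it to
be a boundary.

To see what the equations look like, let $\xi_1, \dots, \xi_m$ be the
standard basis of $K^m$.  On the ray through $\pm \xi_i$, all lines
but the $i$th meet in one point, and line $i$ passes to the right or
left of this point.  This ray contributes with sign $\pm(-1)^{i-1}$.
So for $m \ge 4$,
\begin{equation} \label{leading}
\begin{split}
 Q_m = \sum_{i=1}^m (-1)^{i-1} \Big( &
 \sigma_{m-i+1} \cdots \sigma_{m-1} \; r_{[1,m-1]} \;
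 \sigma_{m-1} \cdots \sigma_i \\
 & - \; \sigma_{m-i} \cdots \sigma_1 \; r_{[2,m]} \;
 \sigma_1 \cdots \sigma_{i-1} \Big) \; + \; \cdots
\end{split}
\end{equation}
where, by Lemma \ref{independent}, each omitted word has at least two
generators of positive degree.  The $2m$ terms shown correspond to the
$m$ factors on each side of the classical $(m-1)$-simplex equation.
The others correct for the failure of strict interchange laws between
homotopies.

\begin{example} \rm
The equation on two strands says that $R_2$ is a chain map.  Next,
\[ Q_3 = \sigma_1 \sigma_2 \sigma_1 - \sigma_2 \sigma_1 \sigma_2 , \]
so $R_3$ is a chain homotopy between the two sides of the Yang--Baxter
equation.  Writing $Y_1 = r_{[1,3]}$ and $Y_2 = r_{[2,4]}$, we have
\begin{eqnarray*}
Q_4 &=& Y_1 \sigma_3 \sigma_2 \sigma_1 + \sigma_2 \sigma_1 Y_2 \sigma_1
 + \sigma_2 \sigma_3 Y_1 \sigma_3 + Y_2 \sigma_1 \sigma_2 \sigma_3 \\
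 && - \; \sigma_1 \sigma_2 \sigma_3 Y_1 - \sigma_1 Y_2 \sigma_1 \sigma_2
 - \sigma_3 Y_1 \sigma_3 \sigma_2 - \sigma_3 \sigma_2 \sigma_1 Y_2 .
\end{eqnarray*}
Vertical composition of linear natural transformations adds their
arrow parts, so $Q_4(R) = 0$ is the tetrahedron equation of \cite{BC},
term for term.  The element $Q_5$ has 40 terms: the ten shown in
(\ref{leading}), and thirty with two triple points.
\end{example}

\section{Lie $n$-algebras} \label{lie}

\subsection{Definitions} \label{definitions}

Antisymmetry will play no role in the main theorem, so we write the
generalized Jacobi identities in a form that does not rely on it.

Let $V$ be a chain complex and $l = (l_m)_{m \ge 2}$ a family of maps
$l_m \colon V^{\otimes m} \to V$ of degree $m - 2$, called {\bf
brackets}.  For $A \subset [m]$ with $2 \le |A| \le m-1$, we use the
notation
\[ i = |A|, \qquad j = m + 1 - i, \qquad \alpha = \min A, \qquad
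   C = [m] \setminus A . \]
Let $\pi_A$ be the permutation of the factors of $V^{\otimes m}$ that
moves those in $A$ to the positions $\alpha, \dots, \alpha + i - 1$,
preserving the order within $A$ and within $C$.  We write $\sgn$ of a
list for the sign of the permutation that sorts it, where a set stands
for its elements in increasing order.  Put
\[ J_m(l) = \partial l_m + \sum_A (-1)^{i(j-1) + \alpha - 1}
 \sgn(A,C) \; l_j \big( 1^{\otimes (\alpha - 1)} \otimes l_i \otimes
 1^{\otimes (j - \alpha)} \big) \pi_A . \]
For example, writing $[x,y]$ for $l_2(x,y)$, on elements of degree
zero we have
\[ J_3(l)(x,y,z) = (\partial l_3)(x,y,z) + [[x,y],z] - [[x,z],y] -
[x,[y,z]] . \]

\begin{defn}
We call $(V,l)$ a {\bf Leibniz$_\infty$-algebra} if $J_m(l) = 0$ for
all $m \ge 2$.  It is an {\bf $L_\infty$-algebra} if in addition each
$l_m$ is graded antisymmetric.  A {\bf Lie $n$-algebra} is an
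$L_\infty$-algebra concentrated in degrees $0, \dots, n-1$.
\end{defn}

Leibniz$_\infty$-algebras are the right-handed version of the Loday
infinity algebras of \cite{AP}.  If the brackets are antisymmetric,
moving the output of $l_i$ into the first slot of $l_j$ absorbs the
sign $(-1)^{\alpha - 1}$.  Then $J_m(l) = 0$ becomes the generalized
Jacobi identity of \cite[Section 4.3]{BC}, with $l_1 = d$ and with the
same signs.

\begin{defn}
Given brackets $l$ on a complex $W$, a {\bf central element} is a
cycle $e \in W_0$ such that every $l_m$ vanishes when one of its
arguments is $e$.
\end{defn}

We can always adjoin a central element.  Given brackets on $V$, let
$W = ke \oplus V$ and extend the brackets by zero.

\subsection{Solutions of the Simplex Equations} \label{solutions}

Let $\tau \colon W \otimes W \to W \otimes W$ be the usual symmetry.

\begin{theorem} \label{main}
Let $W$ be a chain complex with brackets $l$ and a central element
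$e$.  Define $R = R(l)$ by
\[ R_2 = \tau + e \otimes l_2, \qquad
   R_m = e^{\otimes (m-1)} \otimes l_m \quad (m \ge 3) . \]
Then for every $m \ge 2$,
\[ \cE_m(R) = e^{\otimes (m-1)} \otimes J_m(l) . \]
In particular, if $W = ke \oplus V$ is obtained by adjoining a central
element, the simplex equation on $m$ strands holds if and only if
$J_m(l) = 0$ on $V$.
\end{theorem}

\begin{proof}
Since $\partial R_m = e^{\otimes (m-1)} \otimes \partial l_m$, we need
only compute $Q_m(R)$ for $m \ge 3$.  Expand each factor $R_2$ as
$\tau + e \otimes l_2$.  A term in the result is specified by a ray
$F$ and a set of {\bf active} vertices, where a bracket is applied.
At the other vertices we apply $\tau$.  Every vertex with more than
two lines is active, so Lemma \ref{independent} gives
\begin{equation} \label{count}
 \sum_{T \ {\rm active}} (|T| - 2) = m - 3 .
\end{equation}

Label the tensor factors by the lines that carry them.  Lines enter
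each vertex in increasing order and leave in decreasing order.  So an
inactive vertex does nothing to the labelled factors, while an active
vertex $T$ acts by the operator $L_T$ which applies $l_{|T|}$ to the
factors in $T$, puts the result on the line $\min T$, and puts $e$ on
the other lines of $T$.  Our term is thus the product of the operators
$L_T$ in order of time, followed by the reversal of all $m$ factors,
and multiplied by the sign in $[F,o_F]$.

Since $e$ is central, the term vanishes if a line in $T \setminus
\{\min T\}$, for $T$ active, later meets another active vertex.
Discard all such terms.  In those that remain, the sets
$T \setminus \{\min T\}$ are disjoint subsets of $\{2,\dots,m\}$, so
\begin{equation} \label{bound}
 \sum_{T \ {\rm active}} (|T| - 1) \le m - 1 .
\end{equation}
Comparing this with (\ref{count}), we see that there are at most two
active vertices.

Suppose there is at most one.  The opposite ray $-F$ has the same
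vertices, and the same choice of active vertices gives the same
operator.  At most one of the spaces $E_T$ is nonzero, so the order of
the vertices does not affect the orientation of $\bigoplus_T E_T$,
while $o_{-F} = -o_F$.  Hence these terms cancel in pairs.

Suppose there are two.  By (\ref{count}) their sizes add up to $m+1$.
Distinct vertices share at most one line, so these share exactly one
and their union is $[m]$.  Call the earlier vertex $A$ and the later
one $B$.  Their common line must be $\alpha = \min A$, so in the
notation of Section \ref{definitions} we have $B = \{\alpha\} \cup C$
and $|B| = j$.  Apart from its sign, the term is
\[ e^{\otimes (m-1)} \otimes l_j \big( 1^{\otimes (\alpha - 1)} \otimes
 l_i \otimes 1^{\otimes (j - \alpha)} \big) \pi_A . \]

Conversely, take any $A$ with $2 \le |A| \le m-1$, and let
$B = \{\alpha\} \cup C$.  Up to translation and positive scaling there
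is just one arrangement in which the lines of $A$ meet at one point
and those of $B$ meet at a later point.  It is given by the vector $v$
with
\[ v_h = 0 \quad (h \in A), \qquad v_h = a_h - a_\alpha \quad
(h \in C) . \]
The span of $v$ in $E_m$ is cut out by the hyperplanes for triples
inside $A$ or inside $B$, so $v$ lies on a ray.  Any other vertex of
$v$ has at most one line from each of $A$ and $B$, so it has just two
lines.  Thus each $A$ contributes exactly one term.

It remains to find the sign of this term.  Let $\beta$ be the second
element of $A$ and $\gamma$ the first element of $C$.  Put
$A' = A \setminus \{\alpha,\beta\}$ and $C' = C \setminus \{\gamma\}$,
and let $\xi_{A'}$, $\xi_{C'}$ be the corresponding lists of standard
basis vectors.  The list $\xi_{A'}$ maps to zero in $E_B$ and to a
positive basis of $E_A$.  The list $\xi_{C'}$ maps to zero in $E_A$
and to a basis of $E_B$, and in $K^B$ we have
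\[ \det(\one, a, \xi_{C'}) = \sgn(\alpha, C) \, (a_\gamma - a_\alpha). \]
On the other hand, in $K^m$ we have
\[ \det(\one, a, v, \xi_{C'}, \xi_{A'}) = \sgn(\alpha,\beta,C,A') \,
 (a_\beta - a_\alpha)(a_\gamma - a_\alpha) . \]
The sign we want is that of the ratio of these determinants.  As
$a_\beta > a_\alpha$, it equals
\[ \sgn(\alpha,\beta,C,A') \, \sgn(\alpha,C) =
 (-1)^{(i-2)(j-1)} \sgn(A,C) \, (-1)^{\alpha - 1} , \]
which is the coefficient of the term for $A$ in $J_m(l)$.  This proves
the formula.  The last statement follows because
$x \mapsto e^{\otimes (m-1)} \otimes x$ is injective when
$W = ke \oplus V$.
\end{proof}

The proof uses only composition, tensor products and permutations of
factors.  It therefore remains valid when all complexes of maps are
tensored with a graded-commutative dg algebra $\Lambda$, with
$\partial$ the total differential.  We then speak of brackets and
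solutions {\bf over $\Lambda$}.

\begin{corollary} \label{lien}
Let $V$ be a complex concentrated in degrees $0, \dots, n-1$, with
antisymmetric brackets $l$.  Then $V$ is a Lie $n$-algebra if and only
if $R(l)$ is a solution on $ke \oplus V$.  The last coherence law
$J_{n+2}(l) = 0$ is equivalent to the $(n+1)$-simplex equation in the
strict form $Q_{n+2}(R(l)) = 0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}, noting that $l_{n+2} = 0$ for degree
reasons.
\end{proof}

For $n = 2$ this is the theorem of Baez and Crans.

\subsection{Relation to Topology} \label{topology}

We next show that the simplex equations are precisely the coherence
laws needed for braid groups to act.

Let $B_m^+$ be the monoid of positive braids on $m$ strands, and
$\Delta_I \in B_m^+$ the half twist on the strands in an interval $I$.
We grade $\cS_m$ by $B_m^+$, giving $r_I$ the degree $\Delta_I$, and
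write $\cS_m(\beta)$ for the part belonging to the braid $\beta$.  It
is a free module of finite rank.  Any two of our lines cross exactly
once, so every word in $Q_m$ has braid $\Delta_{[m]}$.  Hence each
$\cS_m(\beta)$ is a subcomplex.  By the formula for $Q_3$ there is a
map of dg algebras
\[ \cS_m \to k B_m^+ \]
sending $\sigma_i$ to the usual generator and all other $r_I$ to zero.

To study this map we use bar complexes.  Let $\cA$ be either $\cS_m$
or $kB_m^+$.  For $\beta \ne 1$, let $\BAR_\beta(\cA)$ be the total
complex of the double complex whose $q$th column is
\[ \bigoplus_{\beta = \beta_1 \cdots \beta_q, \ \beta_i \ne 1}
   \cA(\beta_1) \otimes \cdots \otimes \cA(\beta_q) , \]
and whose horizontal differential is the alternating sum of the
products of neighboring factors.  Call $\beta$ a {\bf block twist} if
$\beta = \Delta_{I_1} \cdots \Delta_{I_s}$ for pairwise disjoint
intervals $I_1, \dots, I_s$, each with at least two elements.  These
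intervals are determined by $\beta$.

\begin{lemma} \label{bar}
For either choice of $\cA$, the complex $\BAR_\beta(\cA)$ is acyclic
unless $\beta$ is a block twist.  For a block twist its homology is
$k$, in degree $\sum_i (|I_i| - 1)$.  For $\cA = \cS_m$ and
$\beta = \Delta_{[m]}$, taking the coefficient of $r_{[m]}$ in the
first column gives an isomorphism from the homology to $k$.
\end{lemma}

\begin{proof}
Let $M$ be either $B_m^+$ or the monoid generated by the $r_I$, with
generators for disjoint intervals commuting.  Both are cancellative,
and the left divisors of any element form a finite lattice whose atoms
are generators.  For braids see \cite{BS}; in the second monoid the
left divisors of a word correspond to the initial subsets of its
partially ordered set of letters.  In $B_m^+$, the joins of nonempty
sets of generators are the block twists.  In the second monoid they
are the products of generators with disjoint intervals.  In both cases
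distinct sets of generators have distinct joins.

Let $y \ne 1$ in $M$, and let $X$ be the set of generators dividing
$y$ on the left.  Factorizations of $y$ correspond to chains of proper
nontrivial left divisors.  So the complex spanned by the
factorizations of $y$, with the horizontal differential, is the
reduced chain complex of this poset of divisors, shifted up by two.
By the crosscut theorem \cite[Theorem 10.8]{Bjorner}, the poset is
homotopy equivalent to the simplicial complex of subsets of $X$ whose
join is not $y$.  This is the boundary of a simplex if $y$ is the join
of $X$, and a full simplex otherwise.  The complex of factorizations
thus has homology $k$ in degree $|X|$ in the first case, and is
acyclic in the second.  This proves the claim for $kB_m^+$.

The algebra $\cS_m$ is graded by the second monoid, with pieces of
rank one, and the horizontal differential preserves this grading.
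Multiplying all the factors identifies the part belonging to $y$ with
the complex of factorizations of $y$, tensored with a module of rank
one.  So the horizontal homology has one generator for each product
$r_{I_1} \cdots r_{I_s}$ with disjoint intervals, in total degree
$s + \sum_i (|I_i| - 2)$.  There is at most one such product for each
$\beta$, so the horizontal homology is also the total homology.
Finally, $r_{[m]}$ never occurs in a product or a differential.  Its
coefficient is therefore a chain map, and it is an isomorphism on
horizontal homology.
\end{proof}

\begin{theorem} \label{resolution}
For every $m$ and every $\beta \in B_m^+$, the map
$\cS_m(\beta) \to k\beta$ is a chain homotopy equivalence.  Thus
$\cS_m \to kB_m^+$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Let $N$ be the kernel of the surjection $\cS_m(\beta) \to k\beta$.  It
is defined over $\mathbb Z$, where it is a bounded complex of free
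modules of finite rank.  So it suffices to show that $N$ is acyclic
when $k$ is a field.  We use induction on the length of $\beta$, for
all $m$ at once.  Lengths $0$ and $1$ are trivial.

Consider the surjection
$\BAR_\beta(\cS_m) \to \BAR_\beta(kB_m^+)$.  The first column of its
kernel is $N$, and the other columns of the kernel are acyclic by
induction.  Hence $N$ is acyclic if and only if this surjection is a
quasi-isomorphism.  By Lemma \ref{bar} we are done unless $\beta$ is a
block twist.  In that case a word with braid $\beta$ involves only
subintervals of the blocks $I_i$, so $\cS_m(\beta)$ is the tensor
product of the complexes $\cS_{|I_i|}(\Delta_{[|I_i|]})$.  We may thus
assume that $\beta = \Delta_{[m]}$ and $m \ge 3$.

Both bar complexes now have one-dimensional homology in degree $m-1$.
Suppose the map between these homology groups is zero.  Then the
homology of $\BAR_\beta(\cS_m)$ comes from $N$, so by Lemma \ref{bar}
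there is a cycle $r_{[m]} + z$ in $\cS_m$ with $z$ not involving
$r_{[m]}$.  In other words, $Q_m = dz$.  By (\ref{partial}), on a
complex with zero differential the equations on fewer than $m$ strands
would then imply $Q_m(R) = 0$.

Theorem \ref{main} shows that this is false.  Let $V$ have zero
differential and a basis consisting of $x,y$ in degree $0$ and $u,v$
in degree $m-3$.  Set
\[ l_{m-1}(x,\dots,x) = u, \qquad l_2(u,y) = v , \]
and let all other brackets of basis elements vanish.  The only nonzero
composite of two brackets is $l_2(l_{m-1}(x,\dots,x),y)$.  So
$J_h(l) = 0$ for $h < m$, while $J_m(l)(x,\dots,x,y) = \pm v$.  This
contradiction completes the proof.
\end{proof}

\begin{corollary}
Let $V$ be a Leibniz$_\infty$-algebra and $W = ke \oplus V$.  Then the
dg $\cS_m$-module $W^{\otimes m}$ is quasi-isomorphic to a complex of
representations of the braid group $B_m$.
\end{corollary}

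\begin{proof}
Choose a semifree resolution $P \to W^{\otimes m}$ over $\cS_m$.  By
Theorem \ref{resolution}, the map $P \to kB_m^+ \otimes_{\cS_m} P$ is
a quasi-isomorphism.  We have $R_2 = \tau(1 + l_2 \otimes e)$ and
$(l_2 \otimes e)^2 = 0$, so $R_2$ is invertible.  Thus the central
element $\Delta_{[m]}^2$ acts invertibly on homology.  Inverting it is
exact and turns $kB_m^+$ into $kB_m$, so
$P \to kB_m \otimes_{\cS_m} P$ is a quasi-isomorphism too.
\end{proof}

We can also see that Theorem \ref{main} does not depend on our
particular way of writing the equations.

\begin{corollary} \label{unique}
Let $Q'_m \in \cS_m(\Delta_{[m]})$ be any elements of degree $m-3$
such that $d' r_I = -(Q'_{|I|})_I$ defines differentials for which all
the maps $\cS_m \to kB_m^+$ are quasi-isomorphisms.  Then there are
isomorphisms $f \colon (\cS_m,d') \to (\cS_m,d)$, compatible with
shifting, that fix each $\sigma_i$.  Moreover there are units
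$u_m \in k$ such that $f(r_{[m]})(R(l)) = u_m R(l)_m$ for all brackets
$l$.
\end{corollary}

\begin{proof}
Let $m \ge 3$, and suppose $f$ is defined on the generators with
$|I| < m$.  Then $f(Q'_m)$ is a cycle in $\cS_m(\Delta_{[m]})$ that
maps to zero in $kB_m^+$.  By Theorem \ref{resolution} we can choose
$f(r_{[m]}) = u_m r_{[m]} + z_m$ in $\cS_m(\Delta_{[m]})$ with
boundary $-f(Q'_m)$, where $z_m$ does not involve $r_{[m]}$.  The
resulting $f$ is a quasi-isomorphism, so it induces one on bar
complexes.  Lemma \ref{bar} and its proof apply equally to $d'$.
Hence each $u_m$ is a unit, and $f$ is an isomorphism.

A word in $z_m$ is a diagram of strands in which any two meet exactly
once, so (\ref{bound}) holds for its nonzero terms.  Its degree is
$m-2$, so such a term has just one active vertex, containing all $m$
strands.  As $r_{[m]}$ does not occur in $z_m$, we get $z_m(R(l)) = 0$.
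\end{proof}

\section{Gauge Equivalence} \label{gauge}

From now on $k$ is a field of characteristic zero, and $R(l)$ always
acts on $W = ke \oplus V$.  We ask when two algebras give essentially
the same solution.  Let $k[t,dt]$ be the algebra of polynomial forms
on the line, with $dt$ in degree $-1$.

\begin{defn}
Let $R$ and $R'$ be solutions on $W$.  A {\bf gauge} from $R$ to $R'$
is a family $\theta = (\theta_m)_{m \ge 2}$, with $\theta_m \in
\End(W^{\otimes m})$ of degree $m-1$, for which there is a solution
$R(t) + dt \, \theta$ over $k[t,dt]$ with $R(0) = R$ and $R(1) = R'$.
If a gauge exists, we call $R$ and $R'$ {\bf gauge equivalent}.
Gauges between Leibniz$_\infty$-structures on a complex $V$ are
defined in the same way.
\end{defn}

For Leibniz$_\infty$-structures this is the usual gauge equivalence of
Maurer--Cartan elements in a complete dg Lie algebra, and we use the
following standard facts \cite{DSV,LV}.  Any family of maps
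$c_m \colon V^{\otimes m} \to V$ of degree $m-1$, for $m \ge 2$, is a
gauge from a given structure $l$ to exactly one other.  This defines
an action of a group that is complete with respect to the filtration
by arity.  Two structures lie in the same orbit just when they are
related by a Leibniz$_\infty$-isomorphism whose linear part is the
identity.

We need the linearized equations.  Let $C(R)$ be the graded space
whose elements of degree $p$ are the families
$\theta = (\theta_m)_{m \ge 2}$ with $\theta_m \in
\End(W^{\otimes m})$ of degree $m - 2 + p$.  Let $\cF^m$ consist of
the families with $\theta_h = 0$ for $h < m$.  For a solution $R$,
define $D_R$ by
\[ \cE(R + \epsilon \theta) = (-1)^p \epsilon \, D_R \theta , \]
where $\epsilon$ is a formal cycle of degree $-p$ with
$\epsilon^2 = 0$.  If we regard $\theta$ as a derivation on the
algebras $\cS_m$, then $D_R \theta = \partial \theta - (-1)^p \theta
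d$, so $D_R^2 = 0$.  Note that $(D_R \theta)_m$ is $\partial \theta_m$
plus terms involving only $\theta_h$ and $R_h$ with $h < m$.  For an
ordinary Yang--Baxter operator, (\ref{leading}) shows that $C(R)$ is
essentially Eisermann's deformation complex \cite{Eisermann}.

Linearizing $J$ in the same way gives a filtered complex $(C(l), D_l)$
of families $c_m \colon V^{\otimes m} \to V$.  By Theorem \ref{main}
over $k[\epsilon]$, we obtain an injective chain map
\[ \Phi \colon C(l) \to C(R(l)), \qquad
   (\Phi c)_m = e^{\otimes (m-1)} \otimes c_m , \]
where $c_m$ is extended by zero to $W^{\otimes m}$.  By Theorem
\ref{main} over $k[t,dt]$, if $c$ is a gauge from $l$ to $l'$ then
$\Phi c$ is a gauge from $R(l)$ to $R(l')$.

\begin{lemma} \label{compose}
Let $\theta$ be a gauge from $R$ to $R'$.
\begin{itemize}
\item[(a)] If $R' \equiv R$ modulo $\cF^n$, then
$R' - R \equiv D_R \theta$ modulo $\cF^{n+1}$.
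\item[(b)] If $\eta \in \cF^n$ is a gauge from $R'$ to $R''$, there is
a gauge from $R$ to $R''$ that is congruent to $\theta + \eta$ modulo
$\cF^{n+1}$.
\end{itemize}
In particular, gauge equivalence is an equivalence relation.
\end{lemma}

\begin{proof}
(a) The $dt$-component of the equations says that
$\frac{d}{dt} R(t) = D_{R(t)} \theta$.  If $R_h(t)$ is constant for
all $h < m$, this gives $R_m(t) = R_m + t (D_R \theta)_m$.  For
$m < n$ the hypothesis forces $R_m(t)$ to be constant as well, and the
claim follows by induction on $m$.

(b) Let $X = R(t) + dt \, \theta$ and $X' = R'(s) + ds \, \eta$ be the
given solutions.  We construct a solution $Z$ over $k[s,t,ds,dt]$
which restricts to $X$ on the line $s = 0$, to $R$ on $t = 0$, and to
$X'$ on $t = 1$.  For $m \le n$ we have
$X'_m = R'_m + \partial(s \eta_m)$, so we may take
\[ Z_m = X_m + \partial(st \, \eta_m) . \]
On the line $s = 1$, its $dt$-component is $\theta_m + \eta_m$.

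For $m > n$ we proceed by induction.  The forms vanishing on our three
lines make up the dg ideal
$\mathfrak a = (s,ds) \otimes (t - t^2, dt)$, which is acyclic because
its first factor is.  The element $Z_m = X_m + t(X'_m - R'_m)$ has the
required restrictions.  So $\partial Z_m + Q_m(Z)$ lies in
$\mathfrak a \otimes \End(W^{\otimes m})$, and it is a cycle by
(\ref{partial}).  After correcting $Z_m$ by an element of this acyclic
complex, the equation on $m$ strands holds.  Now let $u(t)$ be the
$dt$-component of $Z_m$ on the line $s = 1$, and put
\[ g(t) = t \int_0^1 u - \int_0^t u . \]
Adding $\partial(s \, g(t))$ to $Z_m$ preserves the equation and the
three restrictions, and makes this component constant.  Restricting
$Z$ to $s = 1$ gives the desired gauge.

Taking $n = 2$ gives transitivity.  Reflexivity is clear, and symmetry
follows by replacing $t$ with $1 - t$.
\end{proof}

The next lemma is the only place where we need antisymmetry.

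\begin{lemma} \label{retraction}
If $(V,l)$ is an $L_\infty$-algebra, there is a filtration-preserving
chain map $\rho \colon C(R(l)) \to C(l)$ with $\rho \Phi = 1$.
\end{lemma}

\begin{proof}
First let $V = \g$ be a dg Lie algebra, with universal enveloping
algebra $U$.  Identifying $e$ with $1$ makes $W$ a subcoalgebra of the
cocommutative Hopf algebra $U$, stable under the adjoint action.  The
coalgebra maps $W^{\otimes m} \to U$ form a group inside the
convolution algebra $\Hom(W^{\otimes m},U)$, and those with values in
$W$ are closed under the conjugation $v^w = w^{-1} v w$.  Given such
maps $v_1, \dots, v_q$ with values in $W$ and a linear map $f$ on
$W^{\otimes q}$, write $f(v_1,\dots,v_q)$ for the iterated coproduct
followed by $f \circ (v_1 \otimes \cdots \otimes v_q)$.  Let
$w_1, \dots, w_m \colon W^{\otimes m} \to W$ be the projections, so
that $f(w_1,\dots,w_m) = f$.  The tensor product is the categorical
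product of cocommutative coalgebras, so we may calculate with these
symbols as with elements of a group.  In this notation
\[ R_2(v,w) = (w, v^w) . \]
This description of $R_2$ by conjugation is well known
\cite{Crans,Lebed}.  It shows that the multiplication map
$\mu \colon W^{\otimes m} \to U$ satisfies $\mu \, \sigma_i(R) = \mu$.

Let $\theta \in C(R)$ have degree $p$, and put $f_m = \mu \theta_m$.
Since $R_m = 0$ for $m \ge 3$, only the terms shown in (\ref{leading})
contribute to $D_R$.  (For $m = 3$, linearizing $Q_3$ gives the six
terms of the same formula.)  So for $m \ge 3$,
\[
\begin{split}
 \mu (D_R \theta)_m = \partial f_m + \sum_{i=1}^m (-1)^{p+i-1} \Big( &
 f_{m-1}(w_1, \dots, \widehat{w_i}, \dots, w_m) \,
 w_i^{\, w_{i+1} \cdots w_m} \\
 & - w_i \, f_{m-1}(w_1^{w_i}, \dots, w_{i-1}^{w_i}, w_{i+1}, \dots,
 w_m) \Big) .
\end{split}
\]
Now define $(\Psi \theta)_m = g_m = f_m \, (w_1 \cdots w_m)^{-1}$.  The
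formula becomes
\[
\begin{split}
 (\Psi D_R \theta)_m = \partial g_m + \sum_{i=1}^m (-1)^{p+i-1} \Big( &
 g_{m-1}(w_1, \dots, \widehat{w_i}, \dots, w_m) \\
 & - w_i \, g_{m-1}(w_1^{w_i}, \dots, w_{i-1}^{w_i}, w_{i+1}, \dots,
 w_m) \, w_i^{-1} \Big) ,
\end{split}
\]
a linear version of the coboundary in rack cohomology \cite{EG}.
Evaluate this on $x_1 \otimes \cdots \otimes x_m$ with all $x_i \in
\g$.  The first term in parentheses vanishes because the counit kills
$x_i$.  Since $x_i$ is primitive, the second is given, up to signs, by
\[ [x_i, g_{m-1}(x_1, \dots, \widehat{x_i}, \dots, x_m)] + \sum_{h < i}
 g_{m-1}(x_1, \dots, [x_h,x_i], \dots, \widehat{x_i}, \dots, x_m) . \]

By the Poincar\'e--Birkhoff--Witt theorem \cite[Appendix B]{Quillen},
$U$ is isomorphic to the symmetric algebra on $\g$ as a dg
$\g$-module.  So there is a map of dg $\g$-modules
${\rm pr} \colon U \to \g$ that is the identity on $\g$.  Define
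\[ (\rho \theta)_m = {\rm pr} \circ g_m |_{\g^{\otimes m}} . \]
Our formulas show that $\rho D_R = D' \rho$ for some operator $D'$.
If $\theta = \Phi c$, then $f_m = c_m$ vanishes when any argument is
$e$, so $g_m = c_m$ on $\g^{\otimes m}$.  Hence $\rho \Phi = 1$, and
therefore $D' = \rho D_R \Phi = D_l$.  This proves the lemma for dg
Lie algebras.

Any $L_\infty$-algebra $V$ admits surjective strict quasi-isomorphisms
$V \leftarrow P \to \g$ with $\g$ a dg Lie algebra: take $P$ to be a
cofibrant resolution and $\g$ its largest dg Lie quotient
\cite{Hinich}.  So it suffices to show that for a surjective strict
quasi-isomorphism $q \colon (V,l) \to (V',l')$, the lemma holds for
$V$ if and only if it holds for $V'$.

Extend $q$ by $q(e) = e$.  The pairs $(\theta,\theta')$ with
$q^{\otimes m} \theta_m = \theta'_m q^{\otimes m}$ for all $m$ form a
subcomplex of $C(R(l)) \times C(R(l'))$.  On each quotient
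$\cF^m/\cF^{m+1}$ this is the pullback of a surjective
quasi-isomorphism along a quasi-isomorphism, so both of its
projections are quasi-isomorphisms there.  It follows that the
projections are filtered homotopy equivalences.  Indeed, if $h$
contracts the graded pieces of the mapping cone, then $Dh + hD$ is the
identity plus an operator that raises filtration, so it is invertible
and $h(Dh + hD)^{-1}$ contracts the cone.  The same argument applies
to $C(l)$ and $C(l')$, and $\Phi$ commutes with the projections.

Thus if $\Phi$ has a filtered left inverse on one side, on the other
side we obtain a filtered chain map $\rho$ with
$\rho \Phi = 1 + Dh + hD$ for some filtered homotopy $h$.  Choose an
arity-preserving linear left inverse $\pi$ of $\Phi$.  Then
$\rho - D h \pi - h \pi D$ is the required map.
\end{proof}

With these lemmas in hand we can follow the iteration used in
\cite[Section 1]{CPRW} for inclusions of dg Lie algebras.

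\begin{theorem} \label{faithful}
Let $l$ be a Leibniz$_\infty$-structure and $l'$ an
$L_\infty$-structure on the same chain complex.  Then the solutions
$R(l)$ and $R(l')$ are gauge equivalent if and only if $l$ and $l'$
are gauge equivalent as Leibniz$_\infty$-structures.
\end{theorem}

\begin{proof}
We have already seen that $\Phi$ takes gauges to gauges.  For the
converse, take $\rho$ from Lemma \ref{retraction} applied to $l'$.
For each $n \ge 2$ we construct a Leibniz$_\infty$-structure $l^{(n)}$
and a gauge $\theta^{(n)}$ from $R(l')$ to $R(l^{(n)})$ such that
\[ c^{(n)} := \rho \, \theta^{(n)} \in \cF^n . \]
For $n = 2$ we take $l^{(2)} = l$ and any gauge.  Given $l^{(n)}$ and
$\theta^{(n)}$, let $l^{(n+1)}$ be the result of applying the gauge
$-c^{(n)}$ to $l^{(n)}$.  Then $-\Phi c^{(n)}$ is a gauge from
$R(l^{(n)})$ to $R(l^{(n+1)})$.  Lemma \ref{compose}(b) gives a gauge
$\theta^{(n+1)}$ from $R(l')$ to $R(l^{(n+1)})$ congruent to
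$\theta^{(n)} - \Phi c^{(n)}$ modulo $\cF^{n+1}$.  Since
$\rho \Phi = 1$, we get $\rho \, \theta^{(n+1)} \in \cF^{n+1}$ as
required.

We claim that $l^{(n)} \equiv l'$ modulo $\cF^n$.  Suppose this holds
modulo $\cF^m$ for some $m < n$, as it trivially does for $m = 2$.  By
Lemma \ref{compose}(a),
\[ \Phi(l^{(n)} - l') \equiv D_{R(l')} \, \theta^{(n)}
   \pmod{\cF^{m+1}} . \]
Applying $\rho$ gives $l^{(n)} - l' \equiv D_{l'} c^{(n)} \equiv 0$
modulo $\cF^{m+1}$, and the claim follows by induction.

Since $c^{(n)} \in \cF^n$, the infinite composite of the gauges
$-c^{(n)}$ converges in the gauge group.  By the claim it carries $l$
to $l'$.
\end{proof}

\section{Skeletal Lie $n$-algebras} \label{skeletal}

Call an $L_\infty$-algebra {\bf skeletal} if it is concentrated in
nonnegative degrees and has zero differential.  Every Lie $n$-algebra
is equivalent to a skeletal one by homotopy transfer \cite{LV}.  For
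skeletal algebras we can compare solutions on different spaces,
without assuming anything about the element $e$.

\begin{defn}
Solutions $R$ on $W$ and $R'$ on $W'$ are {\bf equivalent} if there is
an isomorphism of complexes $f \colon W \to W'$ such that the
transported solution $f_* R$ is gauge equivalent to $R'$.
\end{defn}

\begin{theorem} \label{classification}
Two skeletal $L_\infty$-algebras give equivalent solutions if and only
if they are isomorphic as Leibniz$_\infty$-algebras.
\end{theorem}

\begin{proof}
A Leibniz$_\infty$-isomorphism is a linear isomorphism followed by a
gauge, so it gives an equivalence.  Conversely, let $(V,l)$ and
$(V',l')$ be skeletal, and suppose $f_* R(l)$ is gauge equivalent to
$R(l')$.  If $l$ and $l'$ both vanish we are done, since $W \cong W'$
implies $V \cong V'$.  Otherwise let $m$ be least such that $l_m$ or
$l'_m$ is nonzero.

Both solutions agree modulo $\cF^m$ with the solution $R^0$ for which
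$R^0_2 = \tau$ and all higher operators vanish.  We have
$D_{R^0} = 0$, because $\partial = 0$ and the contributions of
opposite rays cancel as in the proof of Theorem \ref{main}.  So Lemma
\ref{compose}(a) shows that the two solutions agree modulo
$\cF^{m+1}$.  In particular,
\[ f(e)^{\otimes (m-1)} \otimes f l_m =
   e^{\otimes (m-1)} \otimes l'_m f^{\otimes m} \ne 0 . \]
Hence $f(e)$ is a multiple of $e$.  Multiplying $f$ by a nonzero
scalar does not change $f_* R(l)$, so we may assume $f(e) = e$.  Then
for $v \in V$ we have $f(v) = \phi(v) + \lambda(v) e$, where
$\phi \colon V \to V'$ is an isomorphism and $\lambda$ vanishes
outside degree zero.

The operators on two strands agree, so $f l_2 = l'_2 f^{\otimes 2}$
takes values in $V'$, and thus $\lambda l_2 = 0$.  For $h \ge 3$ we
have $\lambda l_h = 0$ because $l_h$ takes values in positive degrees.
It follows that $f_* R(l) = R(\phi_* l)$, and Theorem \ref{faithful}
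shows that $\phi_* l$ is gauge equivalent to $l'$.
\end{proof}

For $n \ge 2$, a skeletal Lie $n$-algebra concentrated in degrees $0$
and $n-1$ amounts to a Lie algebra $\g$, a representation $M$, and a
Lie algebra cocycle $\omega = l_{n+1} \colon \g^{\otimes (n+1)} \to M$
\cite[Section 6]{BC}.  Every skeletal Lie 2-algebra has this form.  If
we drop the requirement that cochains be antisymmetric, we obtain the
complex $\Hom(\g^{\otimes \bullet}, M)$ of Loday and Pirashvili
\cite{LP}, whose cohomology is the {\bf Leibniz cohomology}
$HL^\bullet(\g,M)$.

\begin{corollary} \label{cohomology}
The triples $(\g,M,\omega)$ and $(\g',M',\omega')$ give equivalent
solutions if and only if some isomorphism $(\g,M) \cong (\g',M')$
carries the class of $\omega$ in $HL^{n+1}(\g,M)$ to that of
$\omega'$.
\end{corollary}

\begin{proof}
For degree reasons, a Leibniz gauge has just one component
$c_n \colon \g^{\otimes n} \to M$.  It leaves $l_2$ unchanged and
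changes $l_{n+1}$ by the Leibniz coboundary of $\pm c_n$.  Now apply
Theorem \ref{classification}.
\end{proof}

We end with two examples.  The first shows that we get something new
in every dimension.

\begin{example} \rm
Let $\g = k^{n+1}$ be abelian, $M = k$ trivial, and $\omega$ the
determinant.  The Leibniz coboundary vanishes, so the solution is not
equivalent to $R^0$.  Since $R_2 = \tau$ is preserved by equivalence,
it is not equivalent to any solution whose higher operators all
vanish.
\end{example}

\begin{example} \rm
Let $\g$ be a finite-dimensional Lie algebra with Killing form
$\langle \cdot,\cdot \rangle$.  The Lie 2-algebra $\g_\hbar$ of
\cite{BC} has $M = k$ and $\omega(x,y,z) = \hbar \langle x,[y,z]
\rangle$.  By invariance,
\[ \langle [x,y],z \rangle - \langle [x,z],y \rangle -
   \langle x,[y,z] \rangle = \langle x,[y,z] \rangle , \]
so $\omega$ is a Leibniz coboundary, an observation that goes back to
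Roytenberg \cite{Roytenberg}.  Hence the solutions of the tetrahedron
equation coming from the $\g_\hbar$ are all gauge equivalent.  This is
so even for semisimple $\g$, where $\g_\hbar$ with $\hbar \ne 0$ is
not equivalent to $\g_0$ as a Lie 2-algebra.
\end{example}

\section{Conclusions} \label{conclusions}

We have seen that the pattern found by Baez and Crans continues in all
dimensions, as in the following table.

\begin{center}
{\small
\begin{tabular}{|c|c|c|c|} \hline
structure & last law & strands & equation \\ \hline
Lie algebra & Jacobi identity & $3$ & Yang--Baxter \\ \hline
Lie 2-algebra & Jacobiator identity & $4$ & tetrahedron \\ \hline
Lie $n$-algebra & $J_{n+2} = 0$ & $n+2$ & $(n+1)$-simplex \\ \hline
\end{tabular}}
\end{center}

\noindent
The equations in the last column are the coherence laws for braids,
and in characteristic zero the solution remembers exactly the
underlying Leibniz$_\infty$-structure.

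Two questions remain open.  First, the proof of Theorem
\ref{faithful} uses the Poincar\'e--Birkhoff--Witt theorem, and we do
not know if the result holds when neither structure is antisymmetric.
Second, we have dealt only with braids and families of braids.
Invariants of general knotted manifolds in codimension two would also
require operators for maxima, minima and branch points, with coherence
laws of their own.  Since the simplex equations do not see the
parameter $\hbar$ in $\g_\hbar$, it would be interesting to know if
this further structure does.

\begin{thebibliography}{99}

\bibitem{AP} M.\ Ammar and N.\ Poncin, Coalgebraic approach to the
Loday infinity category, stem differential for $2n$-ary graded and
homotopy algebras, {\sl Ann.\ Inst.\ Fourier} {\bf 60} (2010),
355--387.

\bibitem{Ath} C.\ A.\ Athanasiadis, The largest intersection lattice
of a discriminantal arrangement, {\sl Beitr\"age Algebra Geom.}\
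{\bf 40} (1999), 283--289.

\bibitem{BC} J.\ C.\ Baez and A.\ S.\ Crans, Higher-dimensional
algebra VI: Lie 2-algebras, {\sl Theory Appl.\ Categ.}\ {\bf 12}
(2004), 492--538.

\bibitem{Bjorner} A.\ Bj\"orner, Topological methods, in {\sl Handbook
of Combinatorics}, Elsevier, Amsterdam, 1995, pp.\ 1819--1872.

\bibitem{BS} E.\ Brieskorn and K.\ Saito, Artin-Gruppen und
Coxeter-Gruppen, {\sl Invent.\ Math.}\ {\bf 17} (1972), 245--271.

\bibitem{CPRW} R.\ Campos, D.\ Petersen, D.\ Robert-Nicoud and F.\
Wierstra, Lie, associative and commutative quasi-isomorphism,
arXiv:1904.03585.

\bibitem{Crans} A.\ S.\ Crans, {\sl Lie 2-Algebras}, Ph.D.\ thesis,
University of California, Riverside, 2004, arXiv:math/0409602.

\bibitem{Deligne} P.\ Deligne, Action du groupe des tresses sur une
cat\'egorie, {\sl Invent.\ Math.}\ {\bf 128} (1997), 159--175.

\bibitem{DM} A.\ Dimakis and F.\ M\"uller-Hoissen, Simplex and polygon
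equations, {\sl SIGMA} {\bf 11} (2015), 042.

\bibitem{DSV} V.\ Dotsenko, S.\ Shadrin and B.\ Vallette, Pre-Lie
deformation theory, {\sl Mosc.\ Math.\ J.}\ {\bf 16} (2016), 505--543.

\bibitem{Eisermann} M.\ Eisermann, Yang--Baxter deformations of
quandles and racks, {\sl Algebr.\ Geom.\ Topol.}\ {\bf 5} (2005),
537--562.

\bibitem{EZ} M.\ Elhamdadi and E.\ Zappala, Deformations of
Yang--Baxter operators via $n$-Lie algebra cohomology,
arXiv:2207.13156.

\bibitem{EG} P.\ Etingof and M.\ Gra\~na, On rack cohomology, {\sl J.\
Pure Appl.\ Algebra} {\bf 177} (2003), 49--59.

\bibitem{GMW} D.\ Gaiotto, G.\ W.\ Moore and E.\ Witten, Algebra of
the infrared: string field theoretic structures in massive
$\mathcal N = (2,2)$ field theory in two dimensions, arXiv:1506.04087.

\bibitem{GGM} S.\ Gaussent, Y.\ Guiraud and P.\ Malbos, Coherent
presentations of Artin monoids, {\sl Compos.\ Math.}\ {\bf 151}
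(2015), 957--998.

\bibitem{Hinich} V.\ Hinich, Homological algebra of homotopy algebras,
{\sl Comm.\ Algebra} {\bf 25} (1997), 3291--3323.

\bibitem{KKS} M.\ Kapranov, M.\ Kontsevich and Y.\ Soibelman, Algebra
of the infrared and secondary polytopes, arXiv:1408.2673.

\bibitem{KV} M.\ Kapranov and V.\ Voevodsky, Braided monoidal
2-categories and Manin--Schechtman higher braid groups, {\sl J.\ Pure
Appl.\ Algebra} {\bf 92} (1994), 241--267.

\bibitem{KMP} D.\ Khudaverdyan, A.\ Mandal and N.\ Poncin, Higher
categorified algebras versus bounded homotopy algebras,
arXiv:1007.5458.

\bibitem{Lebed} V.\ Lebed, Homologies of algebraic structures via
braidings and quantum shuffles, arXiv:1204.3312.

\bibitem{LP} J.-L.\ Loday and T.\ Pirashvili, Universal enveloping
algebras of Leibniz algebras and (co)homology, {\sl Math.\ Ann.}\
{\bf 296} (1993), 139--158.

\bibitem{LV} J.-L.\ Loday and B.\ Vallette, {\sl Algebraic Operads},
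Springer, Berlin, 2012.

\bibitem{MS} Yu.\ I.\ Manin and V.\ V.\ Schechtman, Arrangements of
hyperplanes, higher braid groups and higher Bruhat orders, {\sl Adv.\
Stud.\ Pure Math.}\ {\bf 17} (1989), 289--308.

\bibitem{Quillen} D.\ Quillen, Rational homotopy theory, {\sl Ann.\ of
Math.}\ {\bf 90} (1969), 205--295.

\bibitem{Roytenberg} D.\ Roytenberg, On weak Lie 2-algebras,
arXiv:0712.3461.

\bibitem{Squier} C.\ C.\ Squier, The homological algebra of Artin
groups, {\sl Math.\ Scand.}\ {\bf 75} (1994), 5--43.

\bibitem{XS} N.\ Xu and Y.\ Sheng, Leibniz 2-algebras, linear 2-racks
and the Zamolodchikov tetrahedron equation, arXiv:2506.16714.

\end{thebibliography}

\end{document}
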